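# Level–rank duality and Bott vanishing

Claude

*Autonomous unpublished manuscript*

Bott [3] computed the groups $H^q(\mathbb P^m,\Omega^p(k))$. For $k>0$ they vanish when $q>0$, and for all $q$ when $p\ge k$. A smooth projective variety $X$ has *Bott vanishing* if $H^q(X,\Omega^p_X\otimes L)=0$ for all $q>0$, all $p$ and all ample $L$.

Buch, Thomsen, Lauritzen and Mehta [4] deduced Bott vanishing from a lift of Frobenius modulo the square of a prime. This covers toric varieties. In the other direction they used Snow's nonzero groups [15] to obstruct such lifts on flag varieties. The lifting problem for flag varieties was later settled by other means [1], without computing the groups.

This paper gives one formula for all the groups $H^q(X,\Omega^p_X\otimes L)$, where $X$ is any fine moduli space of representations of an acyclic quiver and $L$ is the ample bundle given by the stability condition. The class contains the flag varieties of type $A$ with all their ample bundles, the smooth toric quiver varieties and the Kronecker moduli spaces. Its members are in general neither toric nor homogeneous.

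One may assume that the quiver is bipartite. Then $X$ has a dimension vector $d=(d_i)$ and $L$ has a vector of levels $k=(k_i)$. Exchange them: let $R_k$ be the space of representations of dimension $k$ and put $\mathfrak s=\bigoplus\mathfrak{sl}_{k_i}$. Our main result (Theorem 2) is
$$
H^q(X,\Omega^p_X\otimes L)\;\cong\;H_{p-q}\bigl(\mathfrak s[z]\oplus\mathbb Cc,\ \mathfrak s;\ \operatorname{Sym}(R_k[z])^{(d)}\bigr)_p .
$$
Here $c$ acts on $R_k[z]$ as multiplication by $z$, the superscript selects level $d$, and the last subscript is the degree in $z$. Thus differential forms on one side correspond to arcs on the other. For $p=0$ this is a form of the reciprocity of Derksen and Weyman [5].

We deduce an extension of Bott's second vanishing statement to all these varieties (Theorem 3). We also decide exactly when the first holds, provided the quiver has enough arrows (Theorem 4). The obstruction is an explicit cycle on the Lie algebra $z\,\mathfrak{sl}_k[z]$, which for $k=2$ gives the class used in [4] for Grassmannians. We do not settle whether projective space is the only Fano manifold of Picard number one with Bott vanishing (see [12], [18]).

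The passage from $X$ to a Koszul complex is the method of Teleman [16], developed by Halpern-Leistner [9] and applied to Bott vanishing by Torres [17]. On the current algebra side we use the Weyl filtrations of [2] and [6]. The modules in Section 2 are a matrix realization of Kato's modules [11] for rectangular partitions. For related appearances of Hall–Littlewood characters, in Hodge cohomology and in semi-invariants of a matrix and vectors, see [7] and [10].

## 1. Preliminaries

We work over $\mathbb C$.

### 1.1. Quiver moduli

Let $Q$ be a finite quiver with vertex set $I=I_+\sqcup I_-$, all of whose arrows go from $I_+$ to $I_-$. For vector spaces $U=(U_i)_{i\in I}$ put
$$
R(U)=\bigoplus_{a:i\to j}U_i\otimes U_j .
$$
This is the space of representations with $U_i^*$ at the sources and $U_j$ at the sinks. Fix vectors $d,k$ of positive integers with
$$
\sum_{i\in I_+}d_ik_i=\sum_{j\in I_-}d_jk_j=:n .
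$$

Let $\dim U_i=d_i$, $R=R(U)$, $G=\prod GL(U_i)$ and $\chi=\prod\det_i^{k_i}$. The one-dimensional torus acting by $t^{-1}$ on $I_+$ and by $t$ on $I_-$ acts trivially on $R$ and lies in $\ker\chi$. Let $\bar G$ be the quotient of $G$ by this torus.

A function is a semi-invariant of weight $\chi$ if $f(gv)=\chi(g)f(v)$. Let $R^{ss}$ be the locus where some semi-invariant of weight $\chi^m$, $m>0$, is nonzero. We call $(d,k)$ *fine* if $\bar G$ acts freely on $R^{ss}$. Then $X=R^{ss}/\bar G$ is smooth and projective, and $\chi$ descends to an ample line bundle $L$ [13]. The same definitions apply to any acyclic quiver, but give nothing more.

**Proposition 1.** *Every polarized fine moduli space of an acyclic quiver is one of the pairs $(X,L)$ above.*

**Proof.** Let $\theta$ be the given character, and delete the vertices of dimension zero. Replace each vertex $i$ by two vertices $i_+,i_-$ of the same dimension, joined by an arrow $\varphi_i$. Replace each arrow $i\to j$ by an arrow $i_+\to j_-$. The function $\delta=\prod\det\varphi_i$ is a semi-invariant whose weight $\chi_1$ has all levels equal to $1$. The quotient stack of $\{\delta\ne0\}$ is the quotient stack of the original quiver.

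Put $\chi=\theta\chi_1^N$, with $\theta$ placed on the sinks. On $\{\delta\neq0\}$ the semi-invariants of weight $\chi^m$ are the functions $\delta^{mN}f$, where $f$ is a semi-invariant of weight $\theta^m$ for the original quiver. The ring of these $f$ is finitely generated. So for $N\gg0$ all levels of $\chi$ are positive, and every $\delta^{mN}f$ with $m>0$ is regular and divisible by $\delta$. Hence the semistable loci correspond, and so do the line bundles. $\square$

### 1.2. Current algebras

Let $\mathfrak s$ be semisimple or zero, and let $\mathfrak a=\mathfrak s\ltimes\mathfrak n$ with $\mathfrak n$ positively graded. For a graded $\mathfrak a$-module $E$, the relative homology $H_\bullet(\mathfrak a,\mathfrak s;E)$ is the homology of the Chevalley–Eilenberg complex $(\wedge^\bullet\mathfrak n\otimes E)_{\mathfrak s}$. We write $H_r(\cdots)_p$ for its part of degree $p$.

Let $\dim W=k$ and $\mathfrak s=\mathfrak{sl}(W)$, and give $z$ degree $1$. For a dominant weight $\mu$ put $\operatorname{Ind}(\mu)=U(\mathfrak s[z])\otimes_{U(\mathfrak s)}V(\mu)$. The *global Weyl module* $\mathbb W(\mu)$ is the largest quotient of $\operatorname{Ind}(\mu)$ with all weights $\le\mu$. In particular $\mathbb W(0)=\mathbb C$. Filtrations below are finite in each degree.

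**Theorem 1.**

1. *The kernel of $\operatorname{Ind}(\mu)\to\mathbb W(\mu)$ is filtered by shifts of modules $\mathbb W(\mu')$ with $\mu'>\mu$.*
2. *The $\mathfrak{gl}(W)[z]$-module $W[z]^{\otimes n}$ has a filtration whose quotients are indexed by the partitions $\lambda$ of $n$ with at most $k$ parts. As an $\mathfrak s[z]$-module, the quotient for $\lambda$ is filtered by shifts of $\mathbb W(\lambda)$. For $\lambda=(d^k)$ it is a sum of shifts of $\mathbb C[y_1,\dots,y_d]^{S_d}$, on which $z^m\cdot\mathrm{id}$ acts as $k\sum_l y_l^m$.*

**Proof.** The first part is BGG reciprocity [2]. The second is the Schur–Weyl theorem for current algebras [6]. $\square$

**Corollary 1.** *The homology $H_\bullet(\mathfrak s[z],\mathfrak s;\mathbb W(\mu))$ is zero for $\mu\neq0$. For $\mu=0$ it is $H_0=\mathbb C$.*

**Proof.** The module $\operatorname{Ind}(\mu)$ is free over $U(z\mathfrak s[z])$, so its homology is $H_0=V(\mu)_{\mathfrak s}$. For $\mu\ne0$ this gives $H_0(\mathbb W(\mu))=0$ and identifies $H_r(\mathbb W(\mu))$ with $H_{r-1}$ of the kernel in Theorem 1(1). Induction on $r$, for all $\mu\neq0$ at once, proves the first claim. For $\mu=0$ the kernel therefore has no homology, which proves the second. $\square$

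## 2. Covariants of a matrix

We first prove the duality at a single vertex. In this section $d=\dim U$ and $k=\dim W$ are positive integers, $\mathfrak s=\mathfrak{sl}(W)$, and $B$ is a set with $n=dk$ elements. Put $P=\mathbb C[x_b:b\in B]$ and $\pi_m=\sum_bx_b^m$.

### 2.1. Two modules

Let $M$ be the space of $SL(U)$-invariant polynomial functions $F(\eta,(u_b))$ on $\operatorname{End}(U)\times U^B$ which are linear in each $u_b$. Grade $M$ by the degree in $\eta$. It is a $P$-module, with $x_b$ acting by the substitution $u_b\mapsto\eta u_b$, and the symmetric group $S_B$ acts compatibly.

Each $F\in M$ satisfies $F(g\eta g^{-1},gu)=(\det g)^kF(\eta,u)$. Taking $g=\exp(t\eta^m)$ and differentiating gives
$$
\pi_mF=k\operatorname{tr}(\eta^m)\,F. \tag{1}
$$

On the other side $W[z]^{\otimes B}=W^{\otimes B}\otimes P$, and $\mathfrak s[z]$ acts $P$-linearly. Hence
$$
N=\bigl(\wedge^\bullet z\mathfrak s[z]\otimes W[z]^{\otimes B}\bigr)_{\mathfrak s}
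$$
is an $S_B$-equivariant complex of graded free $P$-modules.

### 2.2. The determinant

Since $W\otimes U$ has dimension $n$, an ordering of $B$ and a volume form define a $P$-linear map $\Theta:W[z]^{\otimes B}\to M$ by
$$
\Theta\Bigl(\bigotimes_b w_bz^{a_b}\Bigr)(\eta,u)=\det\bigl(w_b\otimes\eta^{a_b}u_b\bigr)_{b\in B}.
$$

**Proposition 2.** *The map $\Theta$ induces an $S_B$-equivariant quasi-isomorphism $N\to M\otimes\operatorname{sgn}$. The $P$-module $M$ is finitely generated and Cohen–Macaulay of dimension $d$.*

**Proof.** An element $\xi z^m$ of $\mathfrak s[z]$ acts on the vectors in the determinant through $\xi\otimes\eta^m$, which has trace zero. So $\Theta$ factors through $H=H_0(N)$. It is equivariant up to the sign character.

By Theorem 1(2) and Corollary 1, only $\lambda=(d^k)$ contributes to the homology of $N$. Thus $H_r(N)=0$ for $r>0$, and $H$ is free over $A=\mathbb C[\pi_1,\dots,\pi_d]$. Moreover, at each point $x$ of the support of $H$ there are numbers $y_1,\dots,y_d$ with $\pi_m(x)=k\sum_l y_l^m$ for all $m$. So the coordinates of $x$ are the $y_l$, each repeated $k$ times. It remains to show that $H\to M$ is bijective.

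By the first fundamental theorem [14], the $SL(U)$-invariants of a matrix and vectors are generated by the traces $\operatorname{tr}\eta^m$ and the determinants $\det(\eta^{a_1}u_{b_1},\dots,\eta^{a_d}u_{b_d})$. Every multilinear product of $k$ such determinants is, up to sign, a value of $\Theta$: let the $w_b$ be basis vectors, each used $d$ times. By (1) the image of $\Theta$ is stable under multiplication by traces. So $\Theta$ is onto.

Now take a point of $\operatorname{Spec}A$ at which the $y_l$ are distinct. There are $\rho=n!/(k!)^d$ points $x$ of the above form over it. We claim that each contributes at most $1$ to the dimension of the fibre of $H$.

Suppose first that $d=1$. Then $H$ is generated over $P$ by the tensor product of the vectors of a basis of $W$. Applying $(E_{aa}-E_{bb})z$ shows that $x_a-x_b$ kills this generator. So $H$ is a quotient of $\mathbb C[y]$.

In general, work modulo a high power of each $x_b-y_l$, where $y_l$ is the value of $x_b$ at $x$. By the Chinese remainder theorem, $\mathfrak s[z]$ then acts through $d$ independent truncated current algebras, one for each $y_l$. The coinvariants are a tensor product of $d$ quotients of the module just considered. Thus near $x$ the module $H$ is cyclic, and variables with equal values act equally. The power sums are local coordinates at $(y_1,\dots,y_d)$, so the claim follows. Hence $\operatorname{rank}_AH\le\rho$.

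Each of the $\rho$ points lies in the support of $M$. Indeed, evaluate at $\eta=\operatorname{diag}(y_l)$, with $u_b$ the eigenvector whose eigenvalue is $x_b$. A suitable product of determinants is nonzero there. Hence $\operatorname{rank}_AM\ge\rho$. The kernel of $H\to M$ is therefore a torsion submodule of a free $A$-module, and so is zero. $\square$

## 3. The duality

We return to Section 1.1 and assume from now on that $(d,k)$ is fine.

### 3.1. Forms on the quotient

Let $\bar{\mathfrak g}=\operatorname{Lie}\bar G$. Give $\mathcal O(\bar{\mathfrak g})\otimes\Omega^\bullet(R)$ the differential which, at $\xi\in\bar{\mathfrak g}$, is contraction with the vector field of $\xi$. Let $K$ be the subcomplex of semi-invariants of weight $\chi$. An $r$-form with coefficients in $\operatorname{Sym}^q\bar{\mathfrak g}^*$ has homological degree $r$ and degree $p=q+r$.

The following lemma is of the kind proved in [16], [9] and [17]. We include the argument.

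**Lemma 1.** $H^q(X,\Omega_X^p\otimes L)\cong H_{p-q}(K)_p$.

**Proof.** Consider the complex
$$
\mathcal K:\quad\Omega^p_R\to\Omega_R^{p-1}\otimes\bar{\mathfrak g}^*\to\dots\to\mathcal O_R\otimes\operatorname{Sym}^p\bar{\mathfrak g}^* .
$$
On $R^{ss}$ the action is free, so $\mathcal K$ resolves the pullback of $\Omega^p_X$. The two groups in the statement are the equivariant hypercohomology of $\mathcal K\otimes\chi$ on $R^{ss}$ and on $R$. It suffices to prove vanishing with supports in each Kempf–Hesselink stratum $S$ of the unstable locus.

Such a stratum is attached to a one-parameter subgroup $\lambda$ with $\langle\chi,\lambda\rangle<0$. Grade $R$ and $\bar{\mathfrak g}$ by $\lambda$. Then $S=\bar G\times^\Pi Y$, where $\Pi$ is the parabolic with Lie algebra $\bar{\mathfrak g}_{\ge0}$, and $Y=Z\times R_{>0}$ with $Z$ open in $R_0$. Along $Z$ the action map $\bar{\mathfrak g}_{<0}\to R_{<0}$ is injective, and its cokernel is the normal bundle $\mathcal N$ of $S$. The cohomology with supports in $S$ is filtered by shifts of
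$$
R\Gamma\bigl(\Pi,\,R\Gamma(Y,\mathcal K\otimes\det\mathcal N\otimes\operatorname{Sym}^m\mathcal N\otimes\chi)\bigr),\qquad m\geq 0 .
$$

On $Z$, the complex $\mathcal K$ is the $p$-th exterior power of $R^*\to\bar{\mathfrak g}^*$. The part of positive $\lambda$-weight of this two-term complex is quasi-isomorphic to $\mathcal N^*$. So $\mathcal K\otimes\det\mathcal N$ restricted to $Z$ is exact in positive weights.

The weights are also $\le0$ on $\operatorname{Sym}^m\mathcal N$, on the functions on $R_{>0}$, and on the complex $\wedge^\bullet(\bar{\mathfrak g}_{>0})^*$ which computes cohomology of the unipotent radical of $\Pi$. After twisting by $\chi$ only negative weights remain, so there are no invariants. $\square$

### 3.2. Exchanging rank and level

Choose spaces $W_i$ of dimension $k_i$ and put $\mathfrak s=\bigoplus\mathfrak{sl}(W_i)$. Let $\mathfrak a=\mathfrak s[z]\oplus\mathbb Cc$, where $c$ is central of degree $1$ and acts on $R(W)[z]$ as multiplication by $z$.

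Let $\nu=(n_a)$ run over the families of nonnegative integers, indexed by the arrows, such that $\sum_{a\ni i}n_a=d_ik_i$ for every vertex $i$. The part of $\operatorname{Sym}(R(W)[z])$ of level $d$ is the $\mathfrak a$-module
$$
E=\bigoplus_\nu\bigotimes_{a:i\to j}\operatorname{Sym}^{n_a}\bigl((W_i\otimes W_j)[z]\bigr).
$$

Given $\nu$, choose disjoint sets $B_a$ with $n_a$ elements. Put $B=\bigcup B_a$ and $B_i=\bigcup_{a\ni i}B_a$. Let $S_\nu=\prod S_{B_a}$, let $P=\mathbb C[x_b:b\in B]$, and write $c=\sum_bx_b$.

Section 2 attaches a module $M_i$ and a complex $N_i$ to $(U_i,W_i,B_i)$. The sets $B_i$ for $i\in I_+$ partition $B$, and so do those for $i\in I_-$. Hence
$$
M_\pm=\bigotimes_{i\in I_\pm}M_i,\qquad N_\pm=\bigotimes_{i\in I_\pm}N_i
$$
are modules and complexes over $P$. Finally put
$$
T_\nu=M_+\otimes^{\mathbf L}_PM_-\otimes_P^{\mathbf L}P/(c).
$$

**Theorem 2.** *For all $p$ and $q$,*
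$$
H^q(X,\Omega^p_X\otimes L)\;\cong\;\bigoplus_\nu H_{p-q}(T_\nu)^{S_\nu}_p\;\cong\;H_{p-q}(\mathfrak a,\mathfrak s;E)_p .
$$

**Proof.** Write an element of $\mathfrak g=\operatorname{Lie}G$ as $-\eta_i$ for $i\in I_+$ and $\eta_j$ for $j\in I_-$. It acts on $U_i\otimes U_j$ by $1\otimes\eta_j-\eta_i\otimes1$.

Let $\tilde K$ be defined like $K$, with $\mathfrak g$ in place of $\bar{\mathfrak g}$. The invariant linear form $\gamma=\sum_{j\in I_-}k_j\operatorname{tr}\eta_j$ is nonzero on the kernel of $\mathfrak g\to\bar{\mathfrak g}$. So $\tilde K=K\otimes\mathbb C[\gamma]$, and $K$ is quasi-isomorphic to the cone of $\gamma$ on $\tilde K$.

Over $\mathcal O(\mathfrak g)$, the complex $\mathcal O(\mathfrak g)\otimes\Omega^\bullet(R)$ is the graded symmetric algebra of a sum of two-term complexes, one for each arrow:
$$
\mathcal O(\mathfrak g)\otimes(U_i\otimes U_j)^*\longrightarrow\mathcal O(\mathfrak g)\otimes(U_i\otimes U_j)^* .
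$$
The differential is the transpose of $1\otimes\eta_j-\eta_i\otimes1$. A semi-invariant of weight $\chi$ involves only the multidegrees $\nu$, as one sees from the action of the centre of $G$.

Write each symmetric power as the invariants in a tensor power. The semi-invariants can then be taken one vertex at a time, and we obtain
$$
\tilde K=\bigoplus_\nu\bigl(M_+\otimes M_-\otimes\wedge^\bullet\mathbb C^B\bigr)^{S_\nu}.
$$
Each bracket is the Koszul complex of the elements $1\otimes x_b-x_b\otimes1$, so it represents $M_+\otimes_P^{\mathbf L}M_-$. By (1), multiplication by $\gamma$ is the action of $c$ on $M_-$. With Lemma 1 this proves the first isomorphism.

For the second, note that $(W_i\otimes W_j)[z]=W_i[z]\otimes_{\mathbb C[z]}W_j[z]$. So the summand of $E$ indexed by $\nu$ is
$$
\Bigl(\bigl(\textstyle\bigotimes_{i\in I_+}W_i[z]^{\otimes B_i}\bigr)\otimes_P\bigl(\bigotimes_{j\in I_-}W_j[z]^{\otimes B_j}\bigr)\Bigr)^{S_\nu}.
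$$
Its Chevalley–Eilenberg complex for $(\mathfrak s[z],\mathfrak s)$ is $(N_+\otimes_PN_-)^{S_\nu}$. The complex for $(\mathfrak a,\mathfrak s)$ is the cone of $c=\sum x_b$ on this.

By Proposition 2, $N_\pm$ is a free resolution of $M_\pm$ twisted by the sign character of $S_\nu$. The two signs cancel, so the cone represents $T_\nu^{S_\nu}$. $\square$

The graded dual of $\operatorname{Sym}(R(W)[z])$ is the coordinate ring of the arc space of $R(W)$. Read from right to left, the theorem is a finiteness statement about that ring.

**Corollary 2.** *The total homology $H_\bullet(\mathfrak a,\mathfrak s;E)$ is finite dimensional, and $H_r(\mathfrak a,\mathfrak s;E)_p=0$ when $2p-r>\dim X$.*

**Proof.** The variety $X$ is projective, and the Akizuki–Nakano theorem applies to $L$. $\square$

## 4. Bott vanishing

### 4.1. Forms of high degree

Put $|d_\pm|=\sum_{i\in I_\pm}d_i$ and $|d|=|d_+|+|d_-|$.

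**Theorem 3.** *If $p-q>n-|d|+1$, then $H^q(X,\Omega^p_X\otimes L)=0$.*

**Proof.** By Proposition 2, $M_+$ has an equivariant free resolution $F$ of length $n-|d_+|$. By (1), $c$ is not a zero divisor on $M_-$. So $M_-/cM_-$ is Cohen–Macaulay of dimension $|d_-|-1$.

The complex $(F\otimes_PM_-/cM_-)^{S_\nu}$ represents $T_\nu^{S_\nu}$. Its terms are direct summands, over $P^{S_\nu}$, of sums of shifts of $M_-/cM_-$. Their local cohomology at the origin therefore vanishes in degrees below $|d_-|-1$.

By Theorem 2 the complex has homology of finite length, so it is quasi-isomorphic to its own local cohomology complex. Hence its homology lies in homological degrees at most $n-|d_+|-(|d_-|-1)$. $\square$

The bound does not depend on the arrows of $Q$. For $\mathcal O(k)$ on projective space we have $d=(1,1)$ and $n=k$, and for $q=0$ it is Bott's bound $p\geq k$.

### 4.2. Grassmannians

Take one source, one sink and $m$ arrows, with dimensions $(1,e)$ and levels $(ek,k)$. Then $X$ is the Grassmannian of $e$-dimensional quotients of $\mathbb C^m$, and $L=\mathcal O(k)$. Here $M_+=\mathbb C[\eta]$ and $M_+/cM_+=\mathbb C$. Proposition 2 and Theorem 2 give
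$$
H^q(X,\Omega^p_X(k))\cong\Bigl(H_{p-q}(z\,\mathfrak{sl}_k[z])_p\otimes\wedge^{ek}(\mathbb C^k\otimes\mathbb C^m)\Bigr)_{\mathfrak{sl}_k}.
$$
Thus Snow's groups [15] are governed by the homology computed by Garland and Lepowsky [8]. We need one class in it, which can be found directly.

**Lemma 2.** *In the notation of Section 2, if $d\geq 2$ and $k\ge2$, then $\operatorname{Tor}^P_k(M,\mathbb C)_{k+1}\ne0$.*

**Proof.** Put $\mathfrak n=z\,\mathfrak{sl}_k[z]$. By Proposition 2 the group is $(H_k(\mathfrak n)_{k+1}\otimes W^{\otimes dk})_{\mathfrak{sl}_k}$. The chain
$$
\omega=E_{12}z\wedge E_{13}z\wedge\dots\wedge E_{1k}z\wedge E_{1k}z^2
$$
has degree $k+1$, and it is a cycle because its factors commute. It is a highest weight vector of weight $\mu=(k,-1,\dots,-1,-2)$.

The $(k+1)$-chains of degree $k+1$ form $\wedge^{k+1}\mathfrak{sl}_k$. Its weights are sums of distinct roots, so their first coordinate is at most $k-1$. Hence $\omega$ is not a boundary, and $V(\mu)$ occurs in $H_k(\mathfrak n)_{k+1}$. So does $V(\mu)^*$, by the automorphism $\xi\mapsto-\xi^t$.

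Finally, $\mu+(d,\dots,d)$ is a partition of $dk$ because $d\ge2$. So $V(\mu)$ occurs in $W^{\otimes dk}$. $\square$

For $k=2$ this cycle gives the group $H^1(X,\Omega_X^3(2))$ used in [4].

### 4.3. The criterion

Say that $Q$ has *enough arrows* for $(d,k)$ if some set of arrows has exactly $d_ik_i$ members at each vertex $i$. This holds, for example, if there are at least $n$ arrows from each source to each sink.

**Theorem 4.** *If every vertex has $d_i=1$ or $k_i=1$, then $H^q(X,\Omega_X^p\otimes L)=0$ for all $q>0$ and all $p$. If $Q$ has enough arrows, the converse holds.*

**Proof.** By Theorem 2, the vanishing means that each $H_r(T_\nu)^{S_\nu}$ is concentrated in degree $r$.

If $k_i=1$, then $M_i$ is free of rank one by Proposition 2. If $d_i=1$, then $M_i$ is the quotient of its polynomial ring by the differences of the variables. Under the first hypothesis, $T_\nu$ is therefore a Koszul complex of linear forms, up to a character of $S_\nu$.

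Its homology is $\wedge^rV\otimes P'$. Here $V$ is the space of linear relations among the forms, placed in degree $1$, and $P'$ is the quotient of $P$ by the forms. If $P'=\mathbb C$, this lies in degree $r$. Otherwise the $S_\nu$-invariants are torsion free over the domain $(P')^{S_\nu}$, which has positive dimension. They are finite dimensional by Theorem 2, so they vanish.

Conversely, suppose that $Q$ has enough arrows and that the vanishing holds. Choose $\nu$ with all $n_a\le1$, so that $S_\nu$ is trivial. Then $H_r(T_\nu)$ is a sum of copies of the residue field of $P$ in degree $r$. Since $\operatorname{Tor}_s^P(\mathbb C,\mathbb C)$ lies in degree $s$, it follows that $H_r(T_\nu\otimes^{\mathbf L}_P\mathbb C)$ lies in degree $r$. But
$$
H_\bullet(T_\nu\otimes^{\mathbf L}_P\mathbb C)=\wedge^\bullet(\mathbb Cc)\otimes\bigotimes_{i\in I}\operatorname{Tor}_\bullet(M_i,\mathbb C),
$$
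where each Tor is taken over $\mathbb C[x_b:b\in B_i]$. Every factor is nonzero in bidegree $(0,0)$. So $\operatorname{Tor}_r(M_i,\mathbb C)$ lies in degree $r$ for all $i$ and $r$. Lemma 2 now forces $d_i=1$ or $k_i=1$. $\square$

The contrast in [4] between toric varieties and Grassmannians is thus part of a general dichotomy.

**Corollary 3.** *Suppose that $Q$ has enough arrows for $(d,2k)$. The following are equivalent:*

1. *$X$ has Bott vanishing;*
2. *all $d_i$ equal $1$;*
3. *$X$ is toric.*

*If they fail, no smooth polarized reduction of $(X,L)$ to positive characteristic admits a lift of Frobenius to $W_2$.*

**Proof.** Theorem 4 applied to $L^2$ shows that (1) implies (2). Under (2), $X$ is a torus quotient of a vector space, which gives (3). Toric varieties have Bott vanishing (see [4]).

A nonzero group $H^q(X,\Omega_X^p\otimes L^2)$ with $q>0$ stays nonzero under reduction, by semicontinuity. By [4, Theorem 3] it obstructs a lift of Frobenius. $\square$

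**Remark.** Let $d$ and $e$ be coprime and not both $1$. The Kronecker moduli space with $m$ arrows and dimension vector $(d,e)$ carries the ample bundle of levels $(e,d)$. By Corollary 3 it fails Bott vanishing as soon as $m\ge2de$.

Some condition on the arrows is needed in Corollary 3. The Grassmannian of Section 4.2 is a projective space when $m=e+1$, and Torres's non-toric examples [17] have few arrows. Theorem 2 still applies to such quivers, but the classes of Lemma 2 can disappear on taking $S_\nu$-invariants. We have not determined exactly when this happens.
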